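\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Convergence and bubbling for the dual Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Xiong's Hardy-Littlewood-Sobolev critical integral flow on closed manifolds, for Riesz type kernels of any order $2\sigma\in(0,n)$. Under a local condition of Aubin type on the kernel, every solution converges uniformly, whatever its initial energy. For kernels that have a mass, positive mass gives convergence, while negative mass at one point gives an open set of bubbling solutions. As a result, the dual Yamabe flow converges on every manifold of positive Yamabe type when $\sigma=1$, on every Poincar\'e-Einstein boundary of positive Yamabe type when $\sigma<1$, and on every positive Einstein manifold for all $\sigma$. The last two cases need no positive mass theorem.
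\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

Let $(M,g_0)$ be a smooth closed connected Riemannian manifold of dimension $n$. A conformally covariant operator $P$ of order $2\sigma<n$ gives rise to the Yamabe type equation
\[
Pw=c\,w^{\frac{n+2\sigma}{n-2\sigma}},\qquad w>0,
\]
and one looks for a flow that carries every conformal metric to a solution. For the conformal Laplacian this is Hamilton's Yamabe flow, whose convergence is due to Chow \cite{Chow}, Ye \cite{Ye}, Schwetlick-Struwe \cite{SS} and Brendle \cite{B05,B07}. Chen-Ma \cite{CM} recently found a sharp criterion for the same flow with a general potential. For $0<\sigma<1$, An-Lacroix-Chan-Ho \cite{ACH} proved convergence of the parabolic fractional flow, assuming a fractional positive mass conjecture.

At higher order, parabolic flows need not preserve positivity. For the Paneitz operator of a metric $\bar g$, Gursky-Malchiodi \cite{GM} used instead
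\begin{equation}\label{eq:GM}
\pa_tw=-w+\mu(t)P_{\bar g}^{-1}\big(|w|^{\frac{n+4}{n-4}}\big),\qquad w(0)=1,\qquad \mu=\frac{\int wP_{\bar g}w}{\int |w|^{2n/(n-4)}}.
\end{equation}
Xiong \cite{X} replaced $P_{\bar g}^{-1}$ by an arbitrary integral operator of Riesz type. He showed that the resulting critical flow is global and is a Palais-Smale line. He proved convergence on the round sphere for $C^1$ data, by a moving spheres argument that also applies to the locally conformally flat manifolds of Qing-Raske \cite{QR}. He also raised the problem of understanding \eqref{eq:GM} for an arbitrary $\bar g$ in the conformal class. Gong-Lee-Wei \cite{GLW} then proved that \eqref{eq:GM} converges, with no energy restriction, if $\bar g$ has nonnegative scalar curvature and semi-positive $Q$ curvature. To our knowledge, theirs is the only convergence theorem for these integral flows at arbitrary energy outside the locally conformally flat setting. Here we treat general kernels, all orders and all initial data.

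\subsection{A general framework and main theorems}

Let $0<\sigma<n/2$ and
\[
m=\frac{n-2\sigma}{n+2\sigma},\qquad q=m+1=\frac{2n}{n+2\sigma},\qquad q'=\frac qm=\frac{2n}{n-2\sigma}.
\]
Write $d$ for the distance of $g_0$, and $c_{n,\sigma}|x-y|^{2\sigma-n}$ for the kernel of $I=(-\Delta)^{-\sigma}$ on $\R^n$. Throughout, $K_0(X,Y)$ is symmetric, positive and continuous off the diagonal of $M\times M$, and
\begin{equation}\tag{K}\label{eq:K}
d(X,Y)^{n-2\sigma}K_0(X,Y)\to c_{n,\sigma}\quad\mbox{uniformly as }d(X,Y)\to0.
\end{equation}
This gives conditions (K-1), (K-2) and (K-4) of \cite{X}. The gradient bound (K-3) is not needed. Put
\[
\K f=\int_MK_0(\cdot,Y)f(Y)\,\ud vol_{g_0}(Y),\qquad J(f)=\frac{\ip{f}{\K f}}{\|f\|_q^2}.
\]
The flow is
\begin{equation}\label{eq:flow}
\pa_tu^m=\K u-a(t)u^m,\qquad a=\frac{\ip{u}{\K u}}{\|u\|_q^q},\qquad u(0)=u_0,
\end{equation}
where $u_0\in C^0(M)$, $u_0\ge0$ and $\|u_0\|_q=1$. The function $Q=u^{-m}\K u$ is the \emph{dual $Q$ curvature} of $u^{4/(n+2\sigma)}g_0$. When $\K=P^{-1}$ for a conformally covariant $P$, \eqref{eq:flow} is called a \emph{dual Yamabe flow}.

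Let $S$ be the sharp constant in $\int fIf\le S\|f\|_q^2$ on $\R^n$. By Lieb \cite{Lieb}, it is attained by
\[
U(x)=\gamma^{\frac1{1-m}}\Big(\frac2{1+|x|^2}\Big)^{\frac{n+2\sigma}2},\qquad \gamma=\frac{\Gamma(n/2+\sigma)}{\Gamma(n/2-\sigma)},
\]
which satisfies $IU=U^m$ and $\int U^q=S^{-n/2\sigma}$. Fix a small $r_0>0$. Let $U_{X,\lda}$ equal $\lda^{-n/q}U(\lda^{-1}\exp_X^{-1}(\cdot))$ on the geodesic ball $\B_{r_0}(X)$, and zero elsewhere. Our hypothesis is the following test function condition, which does not depend on $r_0$.

\begin{itemize}
\item[(T)] Each point of $M$ has a neighborhood $\mathcal O$ for which there are $\lda_0>0$ and a continuous map $(X,\lda)\mapsto\phi_{X,\lda}\ge0$ from $\mathcal O\times(0,\lda_0)$ to $L^q(M)$ with
\[
J(\phi_{X,\lda})\ge S,\qquad \lim_{\lda\to0}\ \sup_{X\in\mathcal O}\|\phi_{X,\lda}-U_{X,\lda}\|_q=0.
\]
\end{itemize}
The inequality need not be strict. No rate, pointwise bound or differentiability in the parameters is required.

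\begin{thm}\label{thm:main}
Assume {\rm(T)}. For every $u_0$, the solution of \eqref{eq:flow} is global. There are a positive $u_\infty\in C^0(M)$ and constants $a_\infty,\beta,C>0$ such that $\K u_\infty=a_\infty u_\infty^m$ and
\[
\|u(t)-u_\infty\|_{C^0(M)}+\|Q(t)-a_\infty\|_{C^0(M)}\le Ct^{-\beta}\qquad\mbox{for }t\ge1.
\]
Moreover, let $\hat u$ solve $\pa_t\hat u^m=\K\hat u$ with continuous data $\hat u_0\ge0$, $\hat u_0\not\equiv0$, and let $T^*$ be its blow-up time. Then $(T^*-t)^{1/(1-m)}\hat u(t)$ converges uniformly, as $t\to T^*$, to a positive solution of $\K f=\frac m{1-m}f^m$.
\end{thm}

Under (T), this replaces the convergence of a norm in \cite[Theorem 1.1(iii)]{X}, and the integral decay in \cite[Theorem 1.2]{X}, by uniform convergence.

The problem is conformally invariant. If $\varphi>0$ is smooth, the metric $\varphi^{4/(n+2\sigma)}g_0$ is given the kernel $(\varphi(X)\varphi(Y))^{-m}K_0(X,Y)$. Multiplication by $\varphi$ then preserves $L^q$ norms, $J$ and solutions of \eqref{eq:flow}. It maps bubbles to bubbles up to $o(1)$ in $L^q$, so it also preserves (T).

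We say that $K_0$ \emph{has a mass} at $X_0$ if, after such a change, the metric is Euclidean in a chart around $X_0$ and
\begin{equation}\label{eq:mass}
K_0(x,y)=c_{n,\sigma}|x-y|^{2\sigma-n}+A(x,y)
\end{equation}
there, with $A$ continuous. The mass is $A(X_0,X_0)$. The next theorem shows that (T) cannot be dropped.

\begin{thm}\label{thm:mass}
\begin{itemize}
\item[(i)] If $K_0$ has positive mass at every point, then {\rm(T)} holds.
\item[(ii)] If $K_0$ has negative mass at some point, then for a nonempty $C^0$-open set of admissible data, $a(t)\to S$ and $u(t)^q\,\ud vol_{g_0}$ converges weakly to a Dirac measure.
\item[(iii)] Suppose that $K_0$ has a mass at every point. The mass is everywhere positive if and only if all solutions converge for every kernel $K_0+K_1$ with $K_1\in C^0(M\times M)$ symmetric and sufficiently small.
\end{itemize}
\end{thm}

For example, on $\Sn$ the positive kernel $c_{n,\sigma}|\xi-\zeta|^{2\sigma-n}+\va$ gives convergence for all data exactly when $\va\ge0$. (For $\va=0$, see Theorem \ref{thm:geom}.) The kernel $c_{n,\sigma}|\xi-\zeta|^{2\sigma-n}+\va(\xi_1+\zeta_1)$, with $\va>0$ small, has mass of both signs. It satisfies the global Aubin condition $\sup J>S$ of \cite[Proposition 2.3]{X}, and yet it has bubbling solutions.

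\begin{thm}\label{thm:geom}
Condition {\rm(T)} holds for $\K=P^{-1}$, and hence the dual Yamabe flow converges for all initial data, in each of the following cases.
\begin{itemize}
\item[(i)] $\sigma\in(0,n/2)$ is arbitrary, $[g_0]$ is round or contains an Einstein metric of positive scalar curvature, and $P$ is the operator \eqref{eq:PEin}. For integer $\sigma$ this is the GJMS operator.
\item[(ii)] $0<\sigma<1$, $n\ge3$, $(M,[g_0])$ has positive Yamabe type and is the conformal infinity of a Poincar\'e-Einstein manifold, and $P$ is the fractional conformal Laplacian.
\item[(iii)] $\sigma=1$, $n\ge3$, $[g_0]$ has positive Yamabe type, and $P$ is the conformal Laplacian.
\item[(iv)] $\sigma=2$, $n\ge5$, $P$ is the Paneitz operator, and some metric in $[g_0]$ has nonnegative scalar curvature and semi-positive $Q$ curvature. In this case \eqref{eq:GM} converges uniformly for every $\bar g\in[g_0]$.
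\item[(v)] $\sigma$ is an integer, $n\ge2\sigma+4$, the Weyl tensor vanishes nowhere, and $P$ is the GJMS operator, assumed positive with positive Green's function.
\end{itemize}
\end{thm}

Cases (i) and (ii) are proved by comparison geometry. Case (i) contains \cite[Theorem 1.3]{X}, now for continuous data. Cases (iii)--(v) combine Theorem \ref{thm:main} with the test functions of Brendle \cite{B05,B07}, Gong-Lee-Wei \cite{GLW} and Mazumdar-V\'etois \cite{MV}.

Two questions are left open. We do not decide the general case of a nonnegative mass that vanishes somewhere. We also do not cover GJMS operators of order at least six on arbitrary manifolds. By Theorem \ref{thm:mass}(ii), convergence for all such operators with positive Green's function would force their mass to be nonnegative on locally conformally flat manifolds. This appears to be unknown; see \cite{GKW}.

The overall plan is Brendle's \cite{B05}: prove a one-sided \L ojasiewicz-Simon inequality that remains valid when bubbles are present. In \cite{B05,GLW,CM} one compares with a \emph{sum} of test bubbles and estimates their interactions, which requires fine information on each bubble. Among these works, \cite{CM} also uses the dual energy and the positivity of the kernel. We compare with the \emph{maximum} of the test bubbles instead. The dual energy is submodular, so every interaction has the right sign and none needs to be estimated. We also represent the weak limit by a truncation of the solution itself. The operator $\K$ is never inverted and need not be positive definite. In Theorem \ref{thm:mass}(ii) the location of the bubble is controlled through moments of the volume measure, as in \cite{CM}. See also \cite{APH} for bubbling caused by negative mass in CR geometry.

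Section \ref{s:ER} constructs the flow and a Lyapunov function. Section \ref{s:CC} describes Palais-Smale sequences, and Section \ref{s:GI} proves the gradient inequality. The three theorems are proved in Sections \ref{s:conv}, \ref{s:mass} and \ref{s:geom}, respectively.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_s$ for the $L^s$ norm, $\ip{\cdot}{\cdot}$ for the $L^2$ pairing, $|E|$ for volume, and $\vee,\wedge$ for maximum and minimum. Positive constants $c,C$ may change from line to line. Subsequences are not relabeled.

\section{Existence and regularity}\label{s:ER}

Since $K_0$ is comparable to $d^{2\sigma-n}$, the operator $\K$ is bounded
\begin{itemize}
\item from $L^s$ to $L^{ns/(n-2\sigma s)}$ if $1<s<\frac n{2\sigma}$, and in particular from $L^q$ to $L^{q'}$;
\item from $L^s$ to $C^0$ if $s>\frac n{2\sigma}$;
\item from $L^1$ to $L^s$ if $1\le s<\frac n{n-2\sigma}$.
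\end{itemize}
It is compact from $L^q$ to $L^1$. By H\"older's inequality, for $f\ge0$, $L>0$ and $q'\le s<\infty$,
\begin{equation}\label{eq:BK}
\|\K(f^{1-m}\one_{\{f>L\}}w)\|_s\le C_s\|f\one_{\{f>L\}}\|_q^{1-m}\|w\|_s.
\end{equation}

\begin{lem}\label{lem:reg}
A nonnegative solution $f\in L^q$ of $\K f=f^m$ is continuous, and is either zero or positive.
\end{lem}

\begin{proof}
The function $w=f^m$ solves $w=\K(f^{1-m}\one_{\{f>L\}}w)+\K(f\one_{\{f\le L\}})$. The last term is bounded. For large $L$, the operator in \eqref{eq:BK} is a contraction on both $L^{q'}$ and $L^s$, so $w\in L^s$. As $s$ is arbitrary, $\K f$ is continuous. It is positive unless $f=0$.
\end{proof}

For $0\le f\in L^q$, define
\[
G(f)=\frac1q\int_Mf^q-\frac12\ip{f}{\K f},\qquad G'(f)=f^m-\K f,\qquad G_*=\frac\sigma nS^{-\frac n{2\sigma}}.
\]
If $f\ne0$, then
\begin{equation}\label{eq:ray}
\max_{\alpha>0}G(\alpha f)=\frac\sigma nJ(f)^{-\frac n{2\sigma}},
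\end{equation}
and the maximum is at $\alpha=1$ exactly when $\ip{G'(f)}{f}=0$.

Along the flow we use the notation
\[
v=u^m,\qquad r=\pa_tv,\qquad R=\|r\|_{q'},\qquad f=a^{-\frac1{1-m}}u.
\]
Then $G'(f)=-a^{-1/(1-m)}r$ and $\ip{G'(f)}{f}=0$. The following proposition recovers the global existence and the Palais-Smale property of \cite{X} in the form that we need.

\begin{prop}\label{prop:flow}
Problem \eqref{eq:flow} has a unique solution with $v\in C^1([0,\infty);C^0(M))$. It is positive for $t>0$, $\|u\|_q=1$, $a$ is nondecreasing and bounded, and $R(t)\to0$. There are $\va_0,c>0$, depending only on $M,g_0,K_0$ and a positive lower bound for $a(0)$, such that
\begin{equation}\label{eq:Lyap}
\E:=G(f)+\va_0R^2\qquad\mbox{satisfies}\qquad \E'\le-cR^2.
\end{equation}
If the orbit is relatively compact in $L^q$, then it is bounded in $C^0$.
\end{prop}

\begin{proof}
As $1/m>1$, \eqref{eq:flow} is a locally Lipschitz ODE for $v$ in $C^0(M)$. On its maximal interval $[0,T)$,
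\begin{equation}\label{eq:Duh}
v(t)=e^{-\int_0^ta}v(0)+\int_0^te^{-\int_\tau^ta}\,\K u(\tau)\,\ud\tau,
\end{equation}
which gives positivity. Since $\ip ur=0$, we have $\|u\|_q=1$, and so $a$ and $R$ are bounded. Let $M_2=\int u^{1-m}r^2$. From $\pa_tu=u^{1-m}r/m$ and H\"older's inequality,
\[
a'=\frac2mM_2,\qquad \|\pa_tu\|_q\le\frac1mM_2^{1/2},\qquad M_2\le R^2\le C.
\]
Differentiating the equation gives $\pa_tr+ar=\K\pa_tu-a'v$. The right side has $L^{q'}$ norm at most $CM_2^{1/2}$. Hence
\begin{equation}\label{eq:R}
(R^2)'\le-2aR^2+CRM_2^{1/2}\le-a(0)R^2+CM_2.
\end{equation}
Since $G(f)=\frac\sigma na^{-n/2\sigma}$ has derivative at most $-cM_2$, \eqref{eq:Lyap} holds for small $\va_0$.

Suppose that $\{u(t):t<T\}$ is relatively compact in $L^q$, and fix a finite $s>\max\{q',\frac n{2\sigma m}\}$. By \eqref{eq:BK} with $L$ large, $\|\K u\|_s\le\frac12a(0)\|v\|_s+C$ for all $t<T$. Then \eqref{eq:Duh} bounds $\|v\|_s$. This bounds $\|\K u\|_\infty$, and \eqref{eq:Duh} in turn bounds $\|v\|_\infty$.

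If $T$ were finite, the orbit would be relatively compact, because $v$ is Lipschitz in time with values in $L^{q'}$. It would then be bounded and could be continued. So $T=\infty$. Finally $M_2\in L^1(0,\infty)$, and \eqref{eq:R} gives $R\to0$.
\end{proof}

\section{Concentration compactness}\label{s:CC}

A \emph{frame} is a sequence $(X_j,\lda_j)$ with $X_j\in M$ and $\lda_j\to0$, together with isometries $T_{X_j}M\cong\R^n$. It defines the rescalings
\[
T_j^sf(x)=\lda_j^{n/s}f(\exp_{X_j}\lda_jx)\,\one_{\{\lda_j|x|<r_0\}},\qquad T_j=T_j^q.
\]

\begin{lem}\label{lem:resc}
If $f_j$ is bounded in $L^q(M)$ and $T_jf_j\rightharpoonup F$ in $L^q(\R^n)$, then $T_j^{q'}\K f_j\to IF$ in $L^2_{loc}$. Also, $\|G'(U_{X_j,\lda_j})\|_{q'}\to0$.
\end{lem}

\begin{proof}
Let $x$ range over a fixed ball, and split the integral defining $T_j^{q'}\K f_j(x)$ into three parts. The points $Y$ with $d(Y,X_j)>L\lda_j$ contribute $O(L^{-n/q'})$, by H\"older's inequality. The points $Y=\exp_{X_j}\lda_jy$ with $|x-y|<\va$ contribute $O(\va^{2\sigma})$ in $L^1$. The same bounds hold for $IF$. On the remaining set the rescaled kernels converge uniformly by \eqref{eq:K}, so the integrals converge pointwise and boundedly. This proves convergence in $L^1_{loc}$. Since the sequence is bounded in $L^{q'}$ and $q'>2$, it converges in $L^2_{loc}$.

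For $f_j=U_{X_j,\lda_j}$ we have $T_j^{q'}\K f_j\le CIU=CU^m$, and $\K f_j\le C\lda_j^{n/q'}$ outside $\B_{r_0}(X_j)$. The last assertion follows by dominated convergence.
\end{proof}

Two frames are \emph{orthogonal} if
\[
\frac{\lda_j}{\lda_j'}+\frac{\lda_j'}{\lda_j}+\frac{d(X_j,X_j')^2}{\lda_j\lda_j'}\to\infty.
\]
In that case the minimum of the two bubbles tends to zero in $L^q$, and each bubble tends to zero in $L^1_{loc}$ when rescaled in the other frame.

Given pairwise orthogonal frames $(X_{ij},\lda_{ij})$, $1\le i\le N$, write $U_{ij}$ for their bubbles and $T_{ij}$ for their rescalings. Partition $M$ into sets $A_{0j},\dots,A_{Nj}$ according to which of $1,U_{1j},\dots,U_{Nj}$ is largest. Then
\begin{equation}\label{eq:part}
|M\setminus A_{0j}|\to0,\qquad \|U_{ij}\|_{L^q(M\setminus A_{ij})}\to0.
\end{equation}
In particular, $\one_{A_{ij}}\to1$ locally in measure in the $i$th frame.

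We next prove the decomposition of Struwe type \cite{St} that is indicated in \cite{X}.

\begin{prop}\label{prop:dec}
Let $f_j\ge0$ be bounded in $L^q$, with $G'(f_j)\to0$ in $L^{q'}$. Along a subsequence there are a continuous solution $\bar f\ge0$ of $\K\bar f=\bar f^m$ and $N\ge0$ pairwise orthogonal frames such that
\begin{equation}\label{eq:dec}
\Big\|f_j-\bar f-\sum_{i=1}^NU_{ij}\Big\|_q\to0.
\end{equation}
Moreover, $G(f_j)\to G(\bar f)+NG_*$.
\end{prop}

\begin{proof}
Let $f_j\rightharpoonup\bar f$. Then $f_j^m=\K f_j+o(1)\to\K\bar f$ in $L^1$, and we may assume almost everywhere. So $f_j\to\bar f$ in $L^1$ and $\bar f^m=\K\bar f$, and Lemma \ref{lem:reg} applies.

In the same way, Lemma \ref{lem:resc} shows that in any frame a subsequence of $T_jf_j$ converges in $L^1_{loc}$ to a nonnegative solution $F\in L^q$ of $F^m=IF$. By Chen-Li-Ou \cite{CLO}, either $F=0$ or $F$ is obtained from $U$ by a translation and an $L^q$-preserving dilation. In the second case we adjust the frame so that $F=U$.

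Put $\|e\|_*=\sup_{X,\rho}\rho^{-n/q'}\int_{\B_\rho(X)}|e|$, and let $\mathcal M$ be the maximal operator. A dyadic splitting gives
\[
|\K e|\le C\big(\rho^{2\sigma}\mathcal Me+\rho^{-n/q'}\|e\|_*\big)\qquad\mbox{for all }\rho>0.
\]
Optimizing in $\rho$, as in Hedberg \cite{Hed}, we get
\begin{equation}\label{eq:Hed}
\|\K e\|_{q'}\le C\|e\|_q^m\|e\|_*^{1-m}.
\end{equation}

Suppose that $N\ge0$ orthogonal frames with $T_{ij}f_j\to U$ have been found. By \eqref{eq:part} and Fatou's lemma, $N\int U^q\le\liminf\int f_j^q$. The remainder $e_j=f_j-\bar f-\sum U_{ij}$ tends to zero in $L^1(M)$, and in $L^1_{loc}$ in each of these frames.

If $\|e_j\|_*\not\to0$, then along a subsequence there are $X_j,\lda_j$ with $\lda_j^{-n/q'}\int_{\B_{\lda_j}(X_j)}|e_j|\ge c$. The convergences just noted force $\lda_j\to0$ and make this frame orthogonal to the earlier ones. In it, $T_jf_j$ and $T_je_j$ have the same limit, which is therefore nonzero. So we have found one more frame.

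Since $N$ is bounded, we eventually reach $\|e_j\|_*\to0$. By \eqref{eq:Hed} and Lemma \ref{lem:resc},
\[
f_j^m=\K f_j+o(1)=\bar f^m+\sum_iU_{ij}^m+o(1)\qquad\mbox{in }L^{q'}.
\]
Restricting to each $A_{ij}$ and using \eqref{eq:part} gives \eqref{eq:dec}. The last claim follows from $G(f_j)=\frac\sigma n\int f_j^q+o(1)$.
\end{proof}

For $z=(\alpha,y,\mu)\in\R\times\R^n\times\R$ near $z_0=(1,0,1)$, let
\[
U^z=\alpha\mu^{-n/q}U\Big(\frac{\cdot-y}\mu\Big),\qquad \psi=U^{m-1}\nabla_zU^z\big|_{z=z_0}.
\]
The function $\psi$ is $\R^{n+2}$-valued and $|\psi|\le CU^m$. Each frame defines a linear map $\ell_{ij}(f)=\int_{\R^n}(T_{ij}f)\psi$. For $f,\tilde f\ge0$ put
\[
\D(\tilde f,f)=\int_M(\tilde f-f)^2(\tilde f+f)^{m-1},
\]
where the integrand is zero if $f=\tilde f=0$. Clearly $\D\le\|\tilde f-f\|_q^q$. On bounded subsets of $L^q$, H\"older's inequality gives $\|\tilde f-f\|_q^2\le C\D$.

\begin{lem}\label{lem:coer}
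Let $f_j,\tilde f_j\ge0$ both satisfy \eqref{eq:dec}, with the same $\bar f$ and the same frames. Put $\delta_j=\tilde f_j-f_j$ and $\D_j=\D(\tilde f_j,f_j)$. Assume that $\ell_{ij}(\delta_j)=0$ for all $i$, and that either $\bar f=0$ or $|\{\delta_j\ne0\}|\to0$. Then, for large $j$,
\begin{equation}\label{eq:coer}
G(\tilde f_j)\ge G(f_j)+\ip{G'(f_j)}{\delta_j}+c\D_j,
\end{equation}
and consequently
\begin{equation}\label{eq:coer2}
G(f_j)\le G(\tilde f_j)+C\|G'(f_j)\|_{q'}^2-\tfrac c2\D_j.
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa=(1-m)/2$. By Taylor's formula,
\[
G(\tilde f_j)-G(f_j)-\ip{G'(f_j)}{\delta_j}=\frac12\int V_j^{-2}\delta_j^2-\frac12\ip{\delta_j}{\K\delta_j},
\]
where $V_j=V(f_j,\tilde f_j)$ and
\[
V(s_0,s_1)=\Big(2m\int_0^1(1-t)\big((1-t)s_0+ts_1\big)^{m-1}\ud t\Big)^{-1/2},\qquad V(0,0)=0.
\]
The function $V$ is continuous and comparable to $(s_0+s_1)^\kappa$, and $V(s,s)=m^{-1/2}s^\kappa$. Thus $\int V_j^{-2}\delta_j^2$ is comparable to $\D_j$.

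We may assume $\delta_j\ne0$. Let $\xi_j$ be $\delta_j/V_j$ normalized in $L^2$, and put $\zeta_j=V_j\xi_j$. Since $V_j$ is bounded in $L^{n/\sigma}$, $\zeta_j$ is bounded in $L^q$. It suffices to prove
\begin{equation}\label{eq:gap}
\limsup_j\ip{\zeta_j}{\K\zeta_j}\le c_*:=\frac{n+2-2\sigma}{n+2+2\sigma}<1,
\end{equation}
and we may pass to subsequences to do so.

Under stereographic projection, the operator $\xi\mapsto U^\kappa I(U^\kappa\xi)$ on $L^2(\R^n)$ acts on spherical harmonics of degree $l$ with eigenvalue $\gamma\,\Gamma(l+\frac n2-\sigma)/\Gamma(l+\frac n2+\sigma)$. These eigenvalues decrease, and the first three are $1$, $m$ and $mc_*$. The components of $U^\kappa\psi$ span the first two eigenspaces. Hence
\begin{equation}\label{eq:spec}
\zeta=m^{-1/2}U^\kappa\xi,\quad\int\zeta\psi=0\qquad\Longrightarrow\qquad\int\zeta I\zeta\le c_*\|\xi\|_2^2.
\end{equation}

Fix $i\ge1$ and let $T^2_{ij}\xi_j\rightharpoonup\xi$. By \eqref{eq:part} and \eqref{eq:dec},
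\[
T_{ij}^{n/\sigma}(V_j\one_{A_{ij}})\to m^{-1/2}U^\kappa\ \mbox{ in }L^{n/\sigma},\qquad T_{ij}^{n/\sigma}V_j\to m^{-1/2}U^\kappa\ \mbox{ in }L^2_{loc}.
\]
So $T_{ij}\zeta_j\rightharpoonup\zeta:=m^{-1/2}U^\kappa\xi$ in $L^q$, and $\int\zeta\psi=0$. By Lemma \ref{lem:resc}, $T_{ij}^{q'}\K\zeta_j$ tends to $I\zeta$ in $L^2_{loc}$, and it is bounded in $L^{q'}$. As $\frac\sigma n+\frac1{q'}=\frac12$, its product with $T_{ij}^{n/\sigma}(V_j\one_{A_{ij}})$ converges strongly in $L^2(\R^n)$. Pairing with $T_{ij}^2\xi_j$ and using \eqref{eq:spec}, we find
\[
\lim_j\int_{A_{ij}}\zeta_j\K\zeta_j=\int\zeta I\zeta\le c_*\|\xi\|_2^2\le c_*\liminf_j\int_{A_{ij}}\xi_j^2.
\]
On $A_{0j}$, both $f_j$ and $\tilde f_j$ equal $\bar f+o(1)$ in $L^q$. Under either alternative in the hypothesis,
\[
\|\zeta_j\|_{L^q(A_{0j})}\le\|V_j\|_{L^{n/\sigma}(A_{0j}\cap\{\delta_j\ne0\})}\to0.
\]
Summing over $i$ proves \eqref{eq:gap}, and hence \eqref{eq:coer}. Finally, \eqref{eq:coer2} follows from $\|\delta_j\|_q^2\le C\D_j$ and Young's inequality.
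\end{proof}

\section{A gradient inequality}\label{s:GI}

The first lemma takes the place of all interaction estimates.

\begin{lem}\label{lem:max}
There is $\va>0$ such that, if $f,h\ge0$ belong to $L^q$ and $\|f\wedge h\|_q\le\va$, then
\[
G(f\vee h)\le G(f)+G(h)-c\,\|(f-h)_+\|_1\|(h-f)_+\|_1.
\]
\end{lem}

\begin{proof}
We have $(f\vee h)^q+(f\wedge h)^q=f^q+h^q$. Expanding the quadratic terms around $f\wedge h$ gives
\[
G(f\vee h)+G(f\wedge h)=G(f)+G(h)-\ip{(f-h)_+}{\K(h-f)_+}.
\]
Now $K_0\ge c$. Since $q<2$, we also have $G(f\wedge h)\ge0$ when $\|f\wedge h\|_q$ is small.
\end{proof}

The second lemma is a version of Simon's inequality \cite{Sim}. It uses a weak norm of the gradient and requires no positive lower bound on the function.

\begin{lem}\label{lem:LS}
Let $\bar f>0$ be a continuous solution of $\K\bar f=\bar f^m$, and let $L>\max\bar f$. For every $\theta>1$ close enough to $1$, there are $\va,C>0$ such that
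\[
G(b)\le G(\bar f)+C\|G'(b)\|_\theta^\theta\qquad\mbox{whenever }0\le b\le L\mbox{ and }\|b-\bar f\|_1<\va.
\]
\end{lem}

\begin{proof}
Truncate $K_0$ and apply the Stone-Weierstrass theorem to write $\K=\K_1+\K_2$. Here $\K_1:L^1\to C^0$ is bounded with finite-dimensional range $E$, and $\K_2$ has norm at most $\frac12mL^{m-1}$ on every $L^s$, $1\le s\le\infty$.

The operator $m\bar f^{m-1}-\K_2$ is invertible on $C^0$. By the analytic implicit function theorem, the equation $w^m-\K_2w=e$ has a solution $w_e$ near $\bar f$ in $C^0$ that depends analytically on $e\in E$ near $\K_1\bar f$. We may assume $0<w_e<L$. The finite-dimensional \L ojasiewicz inequality for $e\mapsto G(w_e)$ gives, for $\theta\in(1,2)$ close to $1$,
\[
G(w_e)-G(\bar f)\le C|\nabla_eG(w_e)|^\theta\le C\|G'(w_e)\|_1^\theta.
\]

Given $b$, take $e=\K_1b$ and $w=w_e$. Then
\[
b^m-w^m=G'(b)+\K_2(b-w),\qquad G'(w)=\K_1(b-w).
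\]
Since $|b^m-w^m|\ge mL^{m-1}|b-w|$, the first identity yields $\|b-w\|_s\le C\|G'(b)\|_s$ for $s=1,2$. The second then yields $\|G'(w)\|_1\le C\|G'(b)\|_1$. By the convexity of $t\mapsto t^q$,
\[
G(b)\le G(w)+\ip{G'(b)}{b-w}+\tfrac12\ip{b-w}{\K(b-w)}\le G(w)+C\|G'(b)\|_2^2.
\]
As $|G'(b)|\le C$, both $\|G'(b)\|_2^2$ and $\|G'(b)\|_1^\theta$ are at most $C\|G'(b)\|_\theta^\theta$.
\end{proof}

\begin{prop}\label{prop:key}
Assume {\rm(T)}. Let $f_j\ge0$ be bounded in $L^q$, with $R_j:=\|G'(f_j)\|_{q'}\to0$ and $G(f_j)\to G_\infty$. Then there are $\theta\in(1,2)$ and $C>0$ such that, along a subsequence,
\[
G(f_j)\le G_\infty+CR_j^\theta.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:dec}, so that $G_\infty=G(\bar f)+NG_*$. We may assume that each $X_{ij}$ converges, and we use the family given by (T) near its limit. If $\bar f=0$, put $b_j=0$. Otherwise put $L=1+\max\bar f$ and $b_j=f_j\wedge L$. Then $b_j\to\bar f$ in $L^s$ for every $s<\infty$.

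\medskip
\textit{Step 1. The comparison function.} For $\mathbf z=(z_1,\dots,z_N)$, with each $z_i=(\alpha_i,y_i,\mu_i)$ near $z_0$, let
\[
h_j(\mathbf z)=\bigvee_{i=1}^N\alpha_i\,\phi_{\exp_{X_{ij}}(\lda_{ij}y_i),\,\mu_i\lda_{ij}},\qquad \tilde f_j(\mathbf z)=b_j\vee h_j(\mathbf z).
\]
If $N=0$, take $h_j=0$. The maps $\mathbf z\mapsto\big(\ell_{ij}(\tilde f_j(\mathbf z)-f_j)\big)_i$ are continuous by (T). In the $i$th frame, $b_j$ and the other bubbles tend weakly to zero. So these maps converge, uniformly near $\mathbf z_0=(z_0,\dots,z_0)$, to
\[
\mathbf z\mapsto\Big(\int_{\R^n}(U^{z_i}-U)\psi\Big)_i.
\]
The limit vanishes at $\mathbf z_0$. Its derivative there is invertible, since each block is the Gram matrix of the functions $\pa_zU^z$ with weight $U^{m-1}$. By the Brouwer degree, the maps have zeros $\mathbf z_j\to\mathbf z_0$. From now on $h_j$ and $\tilde f_j$ are evaluated at $\mathbf z_j$.

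By (T) and \eqref{eq:part}, $\tilde f_j$ satisfies \eqref{eq:dec}. If $\bar f>0$, then $\tilde f_j=f_j$ on $\{h_j\le f_j\le L\}$. The complement of this set has measure tending to zero, because $f_j\to\bar f$ and $h_j\to0$ in $L^1$. So Lemma \ref{lem:coer} applies in both cases, and
\begin{equation}\label{eq:s1}
G(f_j)\le G(\tilde f_j)+CR_j^2-c\D_j.
\end{equation}

\medskip
\textit{Step 2. Its energy.} By \eqref{eq:ray} and (T), each function in the maximum defining $h_j$ has energy at most $G_*$. Their pairwise minima tend to zero in $L^q$. Repeated use of Lemma \ref{lem:max} gives $G(h_j)\le NG_*$. If $\bar f=0$, this and \eqref{eq:s1} finish the proof.

Assume from now on that $\bar f>0$, and put $\chi_j=\|(h_j-b_j)_+\|_1$. We have $\|b_j\wedge h_j\|_q\to0$ and $\|(b_j-h_j)_+\|_1\to\|\bar f\|_1>0$. Another use of Lemma \ref{lem:max} gives
\begin{equation}\label{eq:s2}
G(\tilde f_j)\le G(b_j)+NG_*-c\chi_j.
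\end{equation}

\medskip
\textit{Step 3. The truncation.} Let $\Omega_j=\{f_j>L\}$ and $\eta_j=\|f_j-b_j\|_1$. Outside $\Omega_j$ we have $G'(b_j)=G'(f_j)+\K(f_j-b_j)$. Since $\K b_j\to\bar f^m$ uniformly, on $\Omega_j$ we have
\[
c\le L^m-\K b_j=G'(b_j)\le G'(f_j)+\K(f_j-b_j).
\]
Choose $\theta<\min\{2,\frac n{n-2\sigma}\}$ as in Lemma \ref{lem:LS}. It follows that
\[
|\Omega_j|+\|G'(b_j)\|_\theta\le C(R_j+\eta_j),
\]
and therefore
\begin{equation}\label{eq:s3}
G(b_j)\le G(\bar f)+C(R_j+\eta_j)^\theta.
\end{equation}

On $\Omega_j$ we have $f_j-b_j=(h_j-b_j)_++(f_j-\tilde f_j)$ and $f_j^{1-m}\le C(f_j-b_j+1)$. By the Cauchy-Schwarz inequality,
\[
\eta_j\le\chi_j+\int_{\Omega_j}(f_j-\tilde f_j)_+\le\chi_j+C\D_j^{1/2}\Big(\int_{\Omega_j}f_j^{1-m}\Big)^{1/2}\le\chi_j+C\D_j^{1/2}(R_j+\eta_j)^{1/2}.
\]
Hence $R_j+\eta_j\le C(R_j+\chi_j+\D_j)$. Together with \eqref{eq:s1}--\eqref{eq:s3}, this gives
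\[
G(f_j)\le G_\infty+CR_j^\theta+C(\chi_j+\D_j)^\theta-c(\chi_j+\D_j).
\]
Since $\chi_j+\D_j\to0$ and $\theta>1$, the last two terms have a nonpositive sum for large $j$.
\end{proof}

\section{Convergence}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a_\infty=\lim a(t)$ and $G_\infty=\lim G(f(t))$. We claim that there is $\theta\in(1,2)$ such that $G(f(t))-G_\infty\le R(t)^\theta$ for all large $t$. Otherwise there are $t_j\to\infty$ with
\[
G(f(t_j))-G_\infty>R(t_j)^{1+1/j}.
\]
This contradicts Proposition \ref{prop:key}, because $R(t_j)\to0$ and $R$ is comparable to $\|G'(f)\|_{q'}$.

For large $t$, the function $H=\E-G_\infty$ therefore satisfies
\[
0\le H\le CR^\theta,\qquad H'\le-cR^2.
\]
If $H$ vanishes at some time, the solution is stationary from then on. Otherwise
\[
H'\le-cH^{2/\theta},\qquad R\le-C\,(H^{1-1/\theta})'.
\]
Thus $H$ and $\int_t^\infty R$ decay like negative powers of $t$. Consequently $v(t)$ converges in $L^{q'}$, and $u(t)$ in $L^q$, at a polynomial rate. So does $a(t)$. Let $u_\infty$ be the limit and $v_\infty=u_\infty^m$. Then $\|u_\infty\|_q=1$ and $\K u_\infty=a_\infty v_\infty$, so $u_\infty$ is continuous and positive by Lemma \ref{lem:reg}.

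The orbit is now relatively compact in $L^q$, hence bounded in $C^0$ by Proposition \ref{prop:flow}. By interpolation, $\|\K(u-u_\infty)\|_\infty\le Ct^{-\beta}$ for some $\beta>0$. After decreasing $\beta$,
\[
\pa_t(v-v_\infty)+a(v-v_\infty)=\K(u-u_\infty)+(a_\infty-a)v_\infty=O(t^{-\beta})
\]
uniformly on $M$. Integrating gives $\|v-v_\infty\|_\infty\le Ct^{-\beta}$. The estimates for $u$ and for $Q=\K u/v$ follow.

For the last assertion, let $u(\tau)$ solve \eqref{eq:flow} with data $\hat u_0/\|\hat u_0\|_q$. Put
\[
b(\tau)=\|\hat u_0\|_q\exp\Big(\frac1m\int_0^\tau a\Big),\qquad t=\int_0^\tau b^{m-1}.
\]
Then $\hat u(t)=b(\tau)u(\tau)$, and
\[
T^*-t=\int_\tau^\infty b^{m-1}=\Big(\frac m{(1-m)a_\infty}+o(1)\Big)b(\tau)^{m-1}.
\]
So $(T^*-t)^{1/(1-m)}\hat u(t)$ tends uniformly to $\big(\frac m{(1-m)a_\infty}\big)^{1/(1-m)}u_\infty$, which solves the stated equation.
\end{proof}

\section{Kernels with a mass}\label{s:mass}

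After a conformal change, we may assume that $g_0$ is Euclidean and \eqref{eq:mass} holds on $\B_{4r_0}(X_0)$. For $X\in\B_{r_0}(X_0)$ we abbreviate
\[
W=U_{X,\lda},\qquad Z=\lda\pa_\lda W,\qquad \mu=\lda^{\frac{n-2\sigma}2}.
\]
Then $|Z|\le CW$. As $\lda\to0$, the measures $W/\mu$ and $Z/\mu$ concentrate at $X$, with total masses tending to $\|U\|_1$ and $\frac{n-2\sigma}2\|U\|_1$. Define $e$ and $e_Z$ by
\[
\K W=W^m+e,\qquad \K Z=mW^{m-1}Z+e_Z,
\]
where $W^{m-1}Z$ is zero outside $\B_{r_0}(X)$.

The discarded tail of the Euclidean bubble has Riesz potential $O(\lda^{n/q})=o(\mu)$. So $IU=U^m$ and its derivative in the scale give $|e|+|e_Z|\le C\mu$ on $M$, and $e=\int A(\cdot,y)W(y)\,\ud y+o(\mu)$ on $\B_{r_0}(X)$. With $A_X=A(X,X)\|U\|_1^2$, we obtain, uniformly in $X$,
\begin{equation}\label{eq:exp}
\begin{gathered}
\ip We=(A_X+o(1))\mu^2,\qquad \ip Ze=\Big(\frac{n-2\sigma}2A_X+o(1)\Big)\mu^2,\\
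\int W^q=\int U^q+o(\mu^2),\qquad \int W^mZ=o(\mu^2).
\end{gathered}
\end{equation}
In the second line the errors are in fact $O(\lda^n)$.

\begin{proof}[Proof of Theorem \ref{thm:mass}(i)]
If $A_{X_0}>0$, then $\ip We>0$ for $X$ near $X_0$ and small $\lda$. Hence
\[
J(W)>\Big(\int W^q\Big)^{-2\sigma/n}\ge S,
\]
and we can take $\phi_{X,\lda}=U_{X,\lda}$.
\end{proof}

Now let $A_{X_0}<0$, and put
\[
\varrho(f)=\inf_{X,\lda}\big\{\|f-U_{X,\lda}\|_q+\lda+d(X,X_0)\big\}.
\]

\begin{lem}\label{lem:neg}
There are $\va_1,C>0$ with the following property. If $f\ge0$, $\ip{G'(f)}f=0$ and $\varrho(f)\le\va_1$, then there are $X\in\B_{r_0}(X_0)$, $\lda>0$ and $\alpha\in[\frac12,2]$ such that
\[
\frac1C\Big(\lda^{n-2\sigma}+\|f-\alpha U_{X,\lda}\|_q^2\Big)\le G(f)-G_*\le C\|G'(f)\|_{q'}.
\]
\end{lem}

\begin{proof}
It suffices to prove this for large $j$ along any sequence of such functions with $\varrho(f_j)\to0$. We drop the index $j$ and write $R=\|G'(f)\|_{q'}$, which tends to zero by Lemma \ref{lem:resc}.

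Choose a frame in which $f$ is $o(1)$-close to the bubble, and perturb its parameters by $z$ as in Step 1 of Proposition \ref{prop:key}. This time we evaluate $\ell(f-\alpha W)$ using the \emph{perturbed} frame. The resulting continuous maps of $z$ converge uniformly to a smooth map that vanishes at $z_0$, with derivative there equal to minus the same Gram matrix. By the degree argument there are $\alpha\to1$, $X\to X_0$ and $\lda\to0$ such that $\delta=f-\alpha W$ tends to zero in $L^q$ and satisfies $\ell(\delta)=0$ in the frame $(X,\lda)$. In particular,
\[
\int W^m\delta=\int W^{m-1}Z\delta=0.
\]

Let $\D=\D(f,\alpha W)$. Since $f+\alpha W\to0$ in $L^1$,
\[
\|\delta\|_1\le\D^{1/2}\Big(\int(f+\alpha W)^{1-m}\Big)^{1/2}=o(\D^{1/2}).
\]
As $G'(tW)=(t^m-t)W^m-te$, it follows that
\begin{equation}\label{eq:small}
|\ip{G'(tW)}\delta|+|\ip{e_Z}\delta|=o(\mu\D^{1/2})\qquad\mbox{for }t\in\{1,\alpha\}.
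\end{equation}

By \eqref{eq:exp}, $G(W)\ge G_*+c\mu^2$ and $\max_tG(tW)\le G_*+C\mu^2$. Use \eqref{eq:ray}, then \eqref{eq:coer} for the pair $W$, $f/\alpha$, and then \eqref{eq:small}:
\[
G(f)\ge G(f/\alpha)\ge G(W)-o(\mu\D^{1/2})+c\D\ge G_*+c(\mu^2+\D).
\]
This is the lower bound. By \eqref{eq:coer2},
\begin{equation}\label{eq:up}
G(f)\le G(\alpha W)+CR^2\le G_*+C(\mu^2+R^2).
\end{equation}

It remains to show that $\mu^2\le CR$. Apply \eqref{eq:coer} to the pair $f$, $\alpha W$ in both orders and add. This gives $c\D\le\ip{G'(f)-G'(\alpha W)}\delta$, and so
\[
\D\le CR^2+o(\mu^2).
\]
Next we test $G'(f)$ with $Z$. For $s\ge0$ and $t>0$, homogeneity shows that
\[
t\,|s^m-t^m-mt^{m-1}(s-t)|\le C(s-t)^2(s+t)^{m-1}.
\]
Taking $s=f$ and $t=\alpha W$, and using the orthogonality relations, \eqref{eq:exp} and \eqref{eq:small}, we get
\[
\int f^mZ=o(\mu^2)+O(\D),\qquad \ip f{\K Z}=\alpha\ip Ze+o(\mu^2)+o(\mu\D^{1/2}).
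\]
Therefore $c\mu^2\le|\ip{G'(f)}Z|+C\D\le CR+o(\mu^2)$. With \eqref{eq:up}, this proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}(ii) and (iii)]
Consider the data with $\varrho(f(0))<\va$. They form an open set, which contains normalized continuous approximations of $U_{X_0,\lda}$ for small $\lda$. Put $H=\E-G_*$. As $\va\to0$, we have $a(0)\to S$, $H(0)\to0$ and $\int d(X_0,\cdot)u_0^q\to0$, uniformly over this set.

As long as $\varrho(f(t))\le\va_1$, let $X,\lda,\alpha$ be given by Lemma \ref{lem:neg} at time $t$. Then $0<H\le CR$ and $H'\le-cR^2$. Set $\nu=\min\{\frac12,\frac1{2n-4\sigma}\}$. Since $|x|^{1/2}U\in L^q(\R^n)$, the lemma gives
\begin{equation}\label{eq:mom}
\|d(X,\cdot)u\|_q\le C(\lda^{1/2}+H^{1/2})\le CH^\nu.
\end{equation}
Let $\chi$ be $1$-Lipschitz on $M$. Using $\ip ur=0$, we find
\begin{equation}\label{eq:bary}
\Big|\frac{\ud}{\ud t}\int\chi u^q\Big|=\frac qm\Big|\int(\chi-\chi(X))\,ur\Big|\le CRH^\nu\le CR^2H^{\nu-1}\le-C(H^\nu)'.
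\end{equation}
With $\chi=d(X_0,\cdot)$, \eqref{eq:mom} and \eqref{eq:bary} give
\[
d(X,X_0)\le\int d(X_0,\cdot)u_0^q+CH(0)^\nu.
\]
Also $\frac\sigma n\|f\|_q^q=G(f)=G_*+O(H)$. Comparing $\|f\|_q$ with $\alpha\|W\|_q$ gives $|\alpha-1|\le CH^{1/2}$. Altogether,
\[
\varrho(f(t))\le\int d(X_0,\cdot)u_0^q+CH(0)^\nu<\frac{\va_1}2
\]
if $\va$ is small. By continuity, $\varrho(f(t))\le\va_1$ for all $t$.

Since $H\le CR\to0$, we have $a\to S$. By \eqref{eq:bary} the probability measures $u^q\,\ud vol_{g_0}$ converge weakly, and by \eqref{eq:mom} the limit is a Dirac measure. This proves (ii).

For (iii), suppose first that the mass is everywhere positive. By compactness of $M$, it stays positive under small perturbations $K_1$, so (i) and Theorem \ref{thm:main} apply. If instead the mass is nonpositive at some point, then (ii) applies to $K_0-\va$ for every small $\va>0$.
\end{proof}

\section{Conformally invariant kernels}\label{s:geom}

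In every case of Theorem \ref{thm:geom}, $P$ is an invertible self-adjoint classical pseudodifferential operator with principal symbol $|\xi|^{2\sigma}$. Its Green's function is therefore smooth off the diagonal and satisfies \eqref{eq:K}. We check below that it is positive and that (T) holds. For the first two cases we use the following lemma.

\begin{lem}\label{lem:sub}
Suppose that $\omega_{X,\lda}\in C^0(M)$ is positive and depends continuously on $X\in M$ and small $\lda>0$. Suppose also that
\begin{itemize}
\item[(a)] $\gamma\,\K(\omega_{X,\lda}^{n/2+\sigma})\ge\omega_{X,\lda}^{n/2-\sigma}$;
\item[(b)] $\int_M\omega_{X,\lda}^n\le|\Sn|$;
\item[(c)] $\liminf_j\lda_j\omega_{X_j,\lda_j}(\exp_{X_j}\lda_jx)\ge2/(1+|x|^2)$ for every frame and every $x\in\R^n$.
\end{itemize}
Then {\rm(T)} holds.
\end{lem}

\begin{proof}
Let $\phi_{X,\lda}=\gamma^{1/(1-m)}\omega_{X,\lda}^{n/2+\sigma}$, and omit the subscripts on $\phi$. By (a) and (b), $\K\phi\ge\phi^m$ and $\int\phi^q\le\int U^q$. So $J(\phi)\ge(\int\phi^q)^{-2\sigma/n}\ge S$.

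Along any frame, (c) and dominated convergence give $\|(U_{X,\lda}-\phi)_+\|_q\to0$. Hence $\int(\phi\wedge U_{X,\lda})^q\to\int U^q$. Since $\phi^q\ge(\phi\wedge U_{X,\lda})^q+(\phi-U_{X,\lda})_+^q$, we also get $\|(\phi-U_{X,\lda})_+\|_q\to0$.
\end{proof}

\subsection{Einstein manifolds}

By conformal invariance we may assume that $g_0$ is the unit round metric or, more generally, that $Ric_{g_0}=(n-1)g_0$ with $n\ge2$. Define
\begin{equation}\label{eq:PEin}
P=\frac{\Gamma(\Lambda+\frac12+\sigma)}{\Gamma(\Lambda+\frac12-\sigma)},\qquad \Lambda=\Big(-\Delta_{g_0}+\frac{(n-1)^2}4\Big)^{1/2}.
\end{equation}
For integer $\sigma$ this is the product formula for the GJMS operator \cite[Proposition 7.9]{FG}. On $\Sn$ it is the intertwining operator of \cite{X}.

\begin{proof}[Proof of Theorem \ref{thm:geom}(i)]
Consider the conformal factor of a M\"obius map of $\Sn$, written as a function of the distance $\vartheta$ to a pole:
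\[
\omega_\lda(\vartheta)=\frac{4\lda}{4+\lda^2-(4-\lda^2)\cos\vartheta},\qquad 0<\lda<2.
\]
It decreases on $[0,\pi]$, and on $\Sn$ it satisfies (a) and (b) with equality. Put $\omega_{X,\lda}=\omega_\lda(d(X,\cdot))$. Then (c) is clear, which settles the round case. In general, (b) follows from Bishop's comparison theorem.

For (a), the beta integral gives
\[
P^{-1}=\frac1{\Gamma(2\sigma)}\int_0^\infty e^{-t(\Lambda+\frac12-\sigma)}(1-e^{-t})^{2\sigma-1}\,\ud t.
\]
By subordination, $e^{-t\Lambda}=\frac t{2\sqrt\pi}\int_0^\infty\tau^{-3/2}e^{-t^2/4\tau}e^{-\tau\Lambda^2}\ud\tau$. Hence
\[
P^{-1}=\int_0^\infty e^{\tau\Delta_{g_0}}\,\nu(\tau)\,\ud\tau,
\]
with a weight $\nu>0$ that depends only on $n$ and $\sigma$. In particular, the Green's function is positive.

We now use the argument of Cheeger-Yau \cite{CY}. If $h$ is a smooth radial nonincreasing function on $\Sn$, then so is $h_\tau=e^{\tau\Delta_{\Sn}}h$. By the Laplacian comparison theorem, $h_\tau(d(X,\cdot))$ is a distributional subsolution of the heat equation on $M$. So
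\[
e^{\tau\Delta_{g_0}}\big[h(d(X,\cdot))\big]\ge h_\tau(d(X,\cdot)).
\]
Take $h=\omega_\lda^{n/2+\sigma}$ and integrate against $\nu$. This gives (a).
\end{proof}

\subsection{Poincar\'e-Einstein boundaries}

Let $(\mathcal X^{n+1},g_+)$ be conformally compact, with $Ric_{g_+}=-ng_+$. Near $M$ we write $g_+=\rho^{-2}(\ud\rho^2+g_\rho)$, where $g_\rho=g_0+O(\rho^2)$ and $\pa_\rho g_\rho=O(\rho)$. Put
\[
s=\frac n2+\sigma,\qquad d_\sigma=4^\sigma\frac{\Gamma(\sigma)}{\Gamma(-\sigma)}<0.
\]
We recall the following facts from \cite{GZ,GuQ}, valid under the hypotheses of Theorem \ref{thm:geom}(ii). For $\varphi\in C^\infty(M)$ there is a unique solution of $\Delta_{g_+}w+s(n-s)w=0$ with
\begin{equation}\label{eq:scat}
w=\rho^{n-s}\varphi+d_\sigma^{-1}\rho^sP\varphi+O(\rho^{n-s+2}).
\end{equation}
This expansion defines $P$, and $\rho\pa_\rho$ may be applied to it. By the maximum principle, $w\ge0$ if $\varphi\ge0$. By \cite[Theorem 1.2]{GuQ}, $P$ is positive and its Green's function is nonnegative. The Green's function is then positive by the Hopf lemma of \cite{GoQ}, since at a zero its positive extension would have vanishing Dirichlet and Neumann data.

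The test functions below are boundary values of distance functions. They go back to Dutta-Javaheri \cite{DJ} and Li-Qing-Shi \cite{LQS}, and Wang-Zhou \cite{WZ} used them for the fractional Yamabe constant. Passing the Laplacian comparison to a distributional inequality on the boundary also appears in \cite{MWYZ}. We need in addition their behavior as the base point tends to infinity.

\begin{proof}[Proof of Theorem \ref{thm:geom}(ii)]
Fix $p\in\mathcal X$, let $d_p$ be the distance to $p$, and put $\omega=2e^{-d_p}/\rho$ near $M$.

\medskip
\textit{Step 1. The boundary value of $\omega$.} Let $\ell=-\ln\rho$, so that $\nabla^2\ell=(1+O(\rho^2))(g_+-\ud\ell^2)$. Fix a small $\rho_0$ with $p\notin\{\rho\le\rho_0\}$. Follow a unit speed minimizing geodesic from $p$ to a point of $\{\rho<\rho_0\}$, and measure time $t$ from its last crossing of $\{\rho=\rho_0\}$. Then $\dot\ell(0)\ge0$ and
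\[
\ddot\ell=(1+O(e^{-2\ell}))(1-\dot\ell^2).
\]
Unless $\dot\ell\equiv1$, the function $y=\operatorname{artanh}\dot\ell$ satisfies $\dot y=1+O(e^{-2\ell})\ge\frac12$. So $\ell\ge t-C$, and then $y\ge t-C\ge\ell-C$. In all cases $0\le1-\dot\ell\le C\rho^2$. It follows that
\[
|\rho\pa_\rho\ln\omega|=|1-\pa_\ell d_p|\le C\rho^2\qquad\mbox{almost everywhere}.
\]
Hence $\omega=\omega_p+O(\rho^2)$ for a positive $\omega_p\in C^0(M)$. Moreover $|\ln\omega_p-\ln\omega_{p'}|\le d_p(p')$. We define $\omega_{X,\lda}=\omega_p$, where $p$ has collar coordinates $(X,\lda)$. This family is continuous.

\medskip
\textit{Step 2. Conditions (b) and (c).} Since $\{d_p<t\}=\{\rho\omega>2e^{-t}\}$ near $M$, this ball has volume $(1+o(1))\frac{e^{nt}}{n2^n}\int_M\omega_p^n$ as $t\to\infty$. Bishop's theorem gives (b).

In the coordinates of a frame, with $\rho$ also divided by $\lda_j$, the metric $g_+$ converges locally to that of the hyperbolic half space. There the distance from $(0,1)$ to $(x,\va)$ is at most $\ln\frac{1+|x|^2+\va^2}\va$. Follow the hyperbolic geodesic between these points, and then descend vertically. This gives
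\[
\liminf_j\lda_j\omega_{X_j,\lda_j}(\exp_{X_j}\lda_jx)\ge\frac2{1+|x|^2+\va^2}.
\]
Letting $\va\to0$ proves (c).

\medskip
\textit{Step 3. Condition (a).} Let $\Phi(t)$ be the radial solution \eqref{eq:scat} on hyperbolic space, with data $1$ on the unit sphere. Here $t$ is the distance to the center and the defining function is $z=2e^{-t}$. Thus
\[
\Phi=z^{n-s}+d_\sigma^{-1}\gamma z^s+O(z^{n-s+2}).
\]
The function $\Phi$ is positive, and it is decreasing because $(\sinh^nt\,\Phi')'=-s(n-s)\sinh^nt\,\Phi$. By the Laplacian comparison theorem, the locally Lipschitz function $F=\Phi(d_p)$ satisfies $\Delta_{g_+}F+s(n-s)F\ge0$ in distributions. By Step 1,
\[
F=\rho^{n-s}\omega_p^{n-s}+d_\sigma^{-1}\gamma\rho^s\omega_p^s+O(\rho^{n-s+2}),
\]
and $\rho\pa_\rho F$ has the corresponding expansion almost everywhere.

Let $w\ge0$ be as in \eqref{eq:scat}, with $\varphi\ge0$. For almost every small $\va$, Green's formula on $\{\rho>\va\}$ gives
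\[
0\le\va^{-n}\int_{\{\rho=\va\}}(F\,\rho\pa_\rho w-w\,\rho\pa_\rho F)\,\ud vol_{g_\va}
=\frac{2\sigma}{d_\sigma}\int_M\big(\omega_p^{n-s}P\varphi-\gamma\omega_p^s\varphi\big)+O(\va^{2-2\sigma}).
\]
As $\sigma<1$ and $d_\sigma<0$, we conclude that $\ip{\omega_p^{n-s}}{P\varphi}\le\gamma\ip{\omega_p^s}\varphi$. Taking $\varphi=\K\eta$ for an arbitrary smooth $\eta\ge0$ proves (a).
\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Theorem \ref{thm:geom}(iii)--(v)]
The operator $P$ and its Green's function are positive. This follows from the maximum principle in (iii) and from \cite{GM} in (iv), and it is assumed in (v). By (i), we may exclude the round conformal class.

We use known families $w_{X,\lda}\ge0$, defined for all $X\in M$ and small $\lda$, whose Sobolev quotient does not exceed that of the sphere:
\begin{equation}\label{eq:primal}
\ip{w_{X,\lda}}{Pw_{X,\lda}}\le S^{-1}\|w_{X,\lda}\|_{q'}^2.
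\end{equation}
\begin{itemize}
\item In (iii), these are the test functions of \cite{B05} for $n\le5$ and of \cite{B07} for $n\ge6$. They satisfy \eqref{eq:primal} by the positive mass theorem, which holds in all dimensions \cite{SY,BW,KWW}.
\item In (iv), they are the test functions of \cite[Theorem 1.2 and Section 5]{GLW}, built from the metric given in the hypothesis.
\item In (v), they are the cut-off standard bubbles in conformal normal coordinates. By \cite[Proposition 2.1]{MV}, their quotient is $S^{-1}-(c|\mathrm{Weyl}(X)|^2+o(1))\lda^4$ with $c>0$, where $\lda^4$ is replaced by $\lda^4|\ln\lda|$ if $n=2\sigma+4$. To make this uniform in $X$, use the conformal normal metrics of high finite order from \cite{LP}, which depend smoothly on $X$. The expansion comes from a Taylor expansion of the coefficients of $P$. So its terms depend only on a finite jet of the metric, and its remainder is uniform.
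\end{itemize}
In each construction, $w_{X,\lda}$ is a standard bubble in conformal normal coordinates at $X$, possibly with a lower order correction. At a fixed radius it is either cut off or glued to $\lda^{(n-2\sigma)/2}$ times a multiple of the Green's function. These explicit formulas are continuous in $(X,\lda)$. After multiplication by a constant, they give $\|w_{X,\lda}-U_{X,\lda}^m\|_{q'}\to0$ uniformly in $X$.

Put $w=w_{X,\lda}$ and $\phi=w^{1/m}$. The Cauchy-Schwarz inequality for the positive operator $P$ gives
\[
\|\phi\|_q^2\|w\|_{q'}^2=\ip\phi w^2\le\ip\phi{\K\phi}\ip w{Pw}.
\]
By \eqref{eq:primal}, $J(\phi)\ge S$. Thus (T) holds.

Finally, let $w$ solve \eqref{eq:GM} for any $\bar g\in[g_0]$. The operator $P_{\bar g}$ and its Green's function are positive by conformal covariance, so $w$ stays positive. The quantity $E=\int wP_{\bar g}w$ is conserved, and $b=\|w\|_{q'}$ satisfies
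\[
(b^{q'})'=\frac{q'}\mu\int\pa_tw\,P_{\bar g}\pa_tw\ge0.
\]
By the Sobolev inequality, $b$ is bounded, so it has a positive limit. The function $(w/b)^{1/m}$ solves \eqref{eq:flow} with $\K=P_{\bar g}^{-1}$ in the time variable $\tau=\int_0^tEb^{-2}$, which is comparable to $t$. By Theorem \ref{thm:main}, $w$ is global and converges uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APH} C. Afeltra, A. Pinamonti and P. T. Ho, \emph{A non-convergence phenomenon for the CR Yamabe flow}, arXiv:2606.27164.

\bibitem{ACH} J. An-Lacroix, H. Chan and P. T. Ho, \emph{Convergence of the fractional Yamabe flow for arbitrary initial energy}, arXiv:2507.22183.

\bibitem{B05} S. Brendle, \emph{Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. 69 (2005), 217--278.

\bibitem{B07} S. Brendle, \emph{Convergence of the Yamabe flow in dimension 6 and higher}, Invent. Math. 170 (2007), 541--576.

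\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{CM} H. Chen and L. Ma, \emph{A sharp convergence criterion for a Yamabe-type flow}, arXiv:2611.36833.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{Chow} B. Chow, \emph{The Yamabe flow on locally conformally flat manifolds with positive Ricci curvature}, Comm. Pure Appl. Math. 45 (1992), 1003--1014.

\bibitem{DJ} S. Dutta and M. Javaheri, \emph{Rigidity of conformally compact manifolds with the round sphere as the conformal infinity}, Adv. Math. 224 (2010), 525--538.

\bibitem{FG} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton Univ. Press, 2012.

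\bibitem{GKW} L. Gong, S. Kim and J. Wei, \emph{An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem}, arXiv:2611.06551.

\bibitem{GLW} L. Gong, S. Lee and J. Wei, \emph{Global convergence of the Gursky-Malchiodi $Q$-curvature flow}, arXiv:2602.04267.

\bibitem{GoQ} M. d. M. Gonz\'alez and J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE 6 (2013), 1535--1576.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.

\bibitem{GuQ} C. Guillarmou and J. Qing, \emph{Spectral characterization of Poincar\'e-Einstein manifolds with infinity of positive Yamabe type}, Int. Math. Res. Not. (2010); arXiv:0909.3207.

\bibitem{GM} M. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

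\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KWW} M. Khuri, J. Wang and J. Wang, \emph{Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities}, arXiv:2606.23529.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{LQS} G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369 (2017), 4385--4413.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{MV} S. Mazumdar and J. V\'etois, \emph{Existence results for the higher-order $Q$-curvature equation}, arXiv:2007.10180.

\bibitem{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, \emph{A Poincar\'e-Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

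\bibitem{QR} J. Qing and D. Raske, \emph{On positive solutions to semilinear conformally invariant equations on locally conformally flat manifolds}, Int. Math. Res. Not. (2006), Art. ID 94172.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{SS} H. Schwetlick and M. Struwe, \emph{Convergence of the Yamabe flow for ``large'' energies}, J. Reine Angew. Math. 562 (2003), 59--100.

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\bibitem{WZ} F. Wang and H. Zhou, \emph{Lower bounds for the relative volume of Poincar\'e-Einstein manifolds}, arXiv:2112.06669.

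\bibitem{X} J. Xiong, \emph{A dual Yamabe flow and related integral flows}, arXiv:2312.15852.

\bibitem{Ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994), 35--50.

\end{thebibliography}

\end{document}
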